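\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\fr}{\mathfrak}
\newcommand{\cK}{\mathcal K}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof of #1:}}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf The Largest Family of Homogeneous Domains\medskip\\
with a Levi Non-Degenerate Boundary Point}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
To every non-zero real quartic of bidegree $(2,2)$ in $q$ variables we attach
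two homogeneous domains in $\CC^{n+1}$, $n\ge 2q$, with no bounded
realisation, and we find all biholomorphisms between such domains. For $q=1$,
$n=3$ these are the four domains of Eastwood and Isaev. We then show that for
large $n$ there is no bigger family. Up to coverings, the homogeneous domains
in $\CC^{n+1}$ with at least one Levi non-degenerate boundary point depend on
exactly $k^2(k+1)^2/4-2k^2+1$ real parameters, where $k=\lfloor n/2\rfloor$.
Every such domain whose number of parameters falls short of this by less than
$k^3/2$ is one of the quartic domains.
\end{quotation}

\setcounter{section}{-1}
\section{Introduction}

Bounded homogeneous domains have a satisfactory structure theory. After
\'E.~Cartan had listed them in dimensions two and three \cite{C}, Vinberg,
Gindikin and Pyatetskii-Shapiro realised all of them as affinely homogeneous
Siegel domains (see \cite{P-S}). Much less is known when there is no bounded
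realisation. Penney \cite{P} developed a theory of rational homogeneous
domains, and Winkelmann \cite{W} classified homogeneous complex threefolds,
finding a domain bounded by a Levi-indefinite quartic (see also \cite{DMT}).
Eastwood and Isaev \cite{EI} proved that the four sides of the two
hypersurfaces
\begin{equation}\label{ei}
\re w=2\re\zeta\bar z+|x|^2\pm|z|^4
\end{equation}
in $\CC^4$ are homogeneous and have no bounded realisation, and they computed
the automorphism groups. More examples came from classifications of tubes over
affinely homogeneous bases, by Eastwood, Ezhov and Isaev in $\CC^4$ \cite{EEI},
and by Ezhov, Medvedev and Schmalz for Lorentzian signature and large isotropy
\cite{EMS}. The domains of \cite{EI}, \cite{EEI}, \cite{EMS} all have Levi
non-degenerate boundary points. As is pointed out in \cite{EMS}, one cannot
hope for a complete list in high dimensions. One can still ask how many such
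domains there are and what the general one looks like. We answer both
questions in all sufficiently large dimensions.

First we replace $\pm|z|^4$ in (\ref{ei}) by an arbitrary real quartic of
bidegree $(2,2)$ in $q$ variables. The resulting {\it quartic domains} are
homogeneous and have no bounded realisation, and the general one depends on
\begin{equation}\label{mq}
m_q:=\frac{q^2(q+1)^2}{4}-2q^2+1
\end{equation}
real parameters when $q$ is large, and on at least that many for every $q$.
This gives 2 parameters in $\CC^5$ and 19 in $\CC^7$. Our main result,
Theorem~\ref{main}, says that the construction cannot be improved. For large
$n$ and $k=\lfloor n/2\rfloor$, a homogeneous domain in $\CC^{n+1}$ with a
Levi non-degenerate boundary point depends on at most $m_k$ parameters, and on
at most $m_k-k^3/2$ unless it is a quartic domain. The boundary is not assumed
to be homogeneous, tubular or algebraic, and away from the given point it may
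be arbitrary.

Throughout, {\it homogeneous} means that a Lie group acts transitively by
biholomorphisms. Parameters are counted up to coverings, in a sense made
precise in Section~\ref{number}. We do not determine the least dimension from
which the count is valid.

The use of a quartic supported on an isotropic subspace is familiar from
indefinite symmetric spaces, see Alekseevsky and Cort\'es \cite{AC}; for
symmetric CR-structures see \cite{GZ}. The main novelty here is the converse.
Its general strategy, which is to fix a small part of a structure so that the
rest satisfies linear equations, goes back to the asymptotic counts of
$p$-groups and of algebras by Sims \cite{S} and Neretin \cite{N}.

The quartic domains are constructed in Section~\ref{exa}, and their
automorphisms and equivalences are found in Section~\ref{aut}. In
Section~\ref{number} we state the main theorem and reduce it to two estimates.
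In Section~\ref{bdry} we show that the boundary of a homogeneous domain is
locally homogeneous at suitable non-degenerate points and carries a dilation.
The estimates are proved in Section~\ref{upper}. They also give the exact
count $m_q$ in each Levi signature $(p,q)$ with $q$ large and $p/q$ close
to~1. The examples of Section~\ref{sext} show that some restriction on $p$ is
necessary.

\section{The Examples}\label{exa}

Let $n=p+q$ with $p\ge q\ge1$. We use coordinates
$(z,\zeta,x,w)\in\CC^q\times\CC^q\times\CC^{p-q}\times\CC$, write
$a\cdot b:=\sum a_jb_j$, and put
$$
v:=(z,\zeta,x),\qquad \langle v,v\rangle:=2\re\zeta\cdot\bar z+|x|^2 .
$$
This Hermitian form has signature $(p,q)$. For a non-zero real polynomial
$F(z)$ of bidegree $(2,2)$ in $z,\bar z$, set
$\rho_F:=\re w-\langle v,v\rangle-F(z)$ and
$$
D_F^>:=\{\rho_F>0\},\qquad D_F^<:=\{\rho_F<0\},\qquad M_F:=\{\rho_F=0\}.
$$
We call $D_F^>$ and $D_F^<$ the {\it quartic domains} of signature $(p,q)$.
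Both are diffeomorphic to $\RR^{2n+2}$.

For $a\in\CC^q$, every monomial of $F(z+a)-F(z)$ has degree at most one in $z$
or in $\bar z$. Hence
$$
F(z+a)-F(z)=2\re\bigl(f_0(z)+f(z)\cdot\bar z\bigr)
$$
with holomorphic polynomials $f_0$ and $f=(f_1,\dots,f_q)$ of degree at most
two. Substitution shows that $\rho_F$ is preserved by
\begin{equation}\label{transl}
\begin{array}{l}
z\mapsto z+a,\qquad \zeta\mapsto\zeta-f(z)+b,\qquad x\mapsto x+c,\\[4pt]
w\mapsto w+2(\zeta-f(z)+b)\cdot\bar a+2z\cdot\bar b+2x\cdot\bar c
+2f_0(z)+|c|^2+is,
\end{array}
\end{equation}
for all $b\in\CC^q$, $c\in\CC^{p-q}$, $s\in\RR$. These mappings take the point
$v=0$, $w=t\in\RR$ to every point of $\{\rho_F=t\}$. The dilations
\begin{equation}\label{dil}
(z,\zeta,x,w)\mapsto(tz,t^3\zeta,t^2x,t^4w),\qquad t>0,
\end{equation}
multiply $\rho_F$ by $t^4$. All these mappings lie in a Lie group of
triangular automorphisms of $\CC^{n+1}$ whose only non-linear terms are
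quadratic in $z$. The closed subgroup that preserves $\rho_F$ up to a positive
factor is therefore transitive on $D_F^>$, $D_F^<$ and $M_F$. Finally, the two
domains contain the complex affine subspaces $\{z=0,\,x=0,\,w=\pm1\}$. This
establishes our first result.

\begin{theorem}\label{examples}\sl
The quartic domains are homogeneous. They are not Kobayashi-hyperbolic, and in
particular have no bounded realisation. Their boundaries are everywhere Levi
non-degenerate of signature $(p,q)$.
\end{theorem}

\section{The Automorphism Groups of $D_F^>$ and $D_F^<$}\label{aut}

Regard $F$ and a second quartic $F'$ as functions of $v$, and consider the
linear mappings
\begin{equation}\label{lin}
(v,w)\mapsto(Av,\lambda w),\quad\lambda\in\RR^*,\quad
\langle Av,Av\rangle=\lambda\langle v,v\rangle,\quad F'(Av)=\lambda F(v).
\end{equation}

\begin{theorem}\label{equiv}\sl
(i) Every biholomorphism from a side of $M_F$ onto a side of $M_{F'}$ is a
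mapping (\ref{lin}) followed by a mapping (\ref{transl}) for $F'$. In
particular, ${\rm Aut}(D_F^>)={\rm Aut}(D_F^<)$ consists of these compositions
with $F'=F$ and $\lambda>0$.

(ii) $D_F^>$ is equivalent to $D_{F'}^>$ if and only if $F$ and $F'$ lie in
one $GL(q,\CC)$-orbit, and the same holds for $D_F^<$ and $D_{F'}^<$. Further,
$D_F^>$ is equivalent to $D_{F'}^<$ if and only if $p=q$ and $F$ and $-F'$ lie
in one orbit.

(iii) Every germ at $0$ of a holomorphic vector field tangent to $M_F$ is
polynomial of degree at most two and is complete on each side of $M_F$.
\end{theorem}

As in \cite{EI}, we use the theorem of Beloshapka and Loboda \cite{B},
\cite{L}: a local automorphism of a real-analytic Levi non-degenerate
hypersurface that fixes a non-umbilic point is determined by its differential
on the complex tangent space at that point.

\proofof{Theorem \ref{equiv}} The trace operator of $\langle\,,\rangle$
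annihilates $F$, because $F$ depends only on $z$. Thus $M_F$ is in Chern-Moser
normal form \cite{CM}, and $F\ne0$ is its Chern-Moser tensor at $0$. Let
$\varphi:(M_F,0)\to(M_{F'},0)$ be a local equivalence. The transformation laws
of the Levi form and of this tensor show that the differential $A$ of
$\varphi$ on the complex tangent space satisfies the conditions in
(\ref{lin}). Then (\ref{lin}) is also an equivalence, and it equals $\varphi$
by the theorem just quoted.

Hence every local equivalence from $M_F$ to $M_{F'}$ defined near $0$ is a
composition as in (i). It is therefore an automorphism of $\CC^{n+1}$ of
degree at most two. Applied to local flows, this proves (iii). Since the Levi
forms are indefinite, a biholomorphism between two sides and its inverse
extend holomorphically across the boundaries. The extensions are mutually
inverse and take boundary to boundary, which gives (i).

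For (ii), let $C(F)$ be the smallest space of complex-linear forms such that
$F$ is a polynomial in these forms and their conjugates. It lies in the span
of $z_1,\dots,z_q$. If (\ref{lin}) holds, then $A^*$ maps $C(F')$ onto $C(F)$.
Extending this isomorphism to the whole span, we obtain $g\in GL(q,\CC)$ with
$F'\circ g=\lambda F$, and after rescaling $g$ we have $\lambda=\pm1$. The
sides are interchanged exactly when $\lambda<0$, which forces $p=q$.
Conversely, given $g$ and $\lambda=\pm1$, with $p=q$ if $\lambda=-1$, use the
mapping $(gz,\lambda(g^*)^{-1}\zeta,x,\lambda w)$.\qed

\section{The Number of Parameters}\label{number}

Let $D\subset\CC^{n+1}$, $n\ge2$, be a homogeneous domain. A {\it transitive
algebra} on $D$ is a finite-dimensional real Lie algebra $\fr g$ of complete
holomorphic vector fields whose values span every tangent space over $\RR$.
For $e\in D$ let $\fr q_e\subset\fr g_\CC:=\fr g\otimes\CC$ be the kernel of
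evaluation at $e$. We call $(\fr g,\fr q_e)$ a {\it presentation} of $D$. A
presentation determines the universal covering of $D$. Indeed, this covering
is the quotient of the simply-connected group of $\fr g$ by the connected
subgroup with Lie algebra $\fr g\cap\fr q_e$, and its complex structure comes
from $\fr g_\CC/\fr q_e$.

A tensor is {\it defined over} a field $K\subset\RR$ if the real and imaginary
parts of its coordinates lie in $K$. A subspace is defined over $K$ if it has
a basis of such vectors. The {\it number of parameters} $\mu(D)$ is the least
transcendence degree over $\QQ$ of a field over which the bracket and the
subspace $\fr q_e$ of some presentation are defined, in some basis of $\fr g$.
This is the counting device used for essential dimension \cite{BR}.
Equivalently, $\mu(D)\le m$ if some presentation is a point of an algebraic
set of dimension at most $m$ defined over $\QQ$. So a class of domains
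satisfies $\mu\le m$ precisely when, up to coverings, it is exhausted by the
countably many such $m$-parameter families.

We say that $D$ has a {\it non-degenerate boundary point of signature}
$(p,q)$, where $p\ge q$ and $p+q=n$, if near that point $D$ is one side of a
smooth hypersurface whose Levi form has $p$ eigenvalues of one sign and $q$ of
the other.

\begin{theorem}\label{main}\sl
Let $n$ be sufficiently large and $k=\lfloor n/2\rfloor$. The maximum of
$\mu(D)$ over all homogeneous domains $D\subset\CC^{n+1}$ with a
non-degenerate boundary point equals
$$
m_k=\frac{k^2(k+1)^2}{4}-2k^2+1 .
$$
Every such domain with $\mu(D)>m_k-k^3/2$ is biholomorphic to a quartic domain
of signature $(n-k,k)$.
\end{theorem}

We deduce this from the next two statements. All constants implied by the
symbol $O$ are absolute.

\begin{theorem}\label{bounds}\sl
Let $D\subset\CC^{n+1}$ be a homogeneous domain with a non-degenerate boundary
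point of signature $(p,q)$.

(i) We have $\mu(D)\le q^4/4+O((q+1)n^2)$.

(ii) If $q$ is sufficiently large and $p\le 2q$, then either $D$ is
biholomorphic to a quartic domain of signature $(p,q)$, or
$$
\mu(D)\le m_q-q^3+O\bigl(q^2(p-q+\sqrt q)\bigr).
$$
\end{theorem}

\begin{proposition}\label{quartic}\sl
Let $D$ be a side of $M_F$. If the real coefficients of $F$ are algebraically
independent, then $\mu(D)\ge m_q$. If $q$ is sufficiently large, then
$\mu(D)\le m_q$ for every $F$.
\end{proposition}

To obtain Theorem~\ref{main}, suppose that $\mu(D)>m_k-k^3/2$.
Theorem~\ref{bounds}(i) gives $k-q=O(1)$, so $p-q=O(1)$. By
Theorem~\ref{bounds}(ii), $D$ is a quartic domain, and then $\mu(D)\le m_q$ by
Proposition~\ref{quartic}. Since $m_{k-1}=m_k-k^3+O(k)$, we must have $q=k$.
The value $m_k$ is attained by Proposition~\ref{quartic}. In the same way,
there is $\varepsilon>0$ such that the maximum of $\mu$ in signature $(p,q)$
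is exactly $m_q$ whenever $q$ is large and $p\le(1+\varepsilon)q$.

We need some notation. For a space $C$ of linear forms on a complex vector
space, $\cK(C)$ denotes the space of real polynomials of bidegree $(2,2)$ in
these forms and their conjugates. If $\dim C=c$, then
$$
\dim\cK(C)=\nu_c:=c^2(c+1)^2/4,\qquad\mbox{and}\qquad\nu_c-\nu_{c-1}=c^3 .
$$
For a complex-linear endomorphism $A$, we write $\partial_A$ for
differentiation along the flow $e^{tA}$, $t\in\RR$. An object {\it costs at
most $d$ over $K$} if it is defined over an extension of $K$ of transcendence
degree at most $d$. When $K$ is not mentioned it is $\QQ$. A point of a
$d$-dimensional semialgebraic set defined over $K$, for instance of an affine
subspace, costs at most $d$ over $K$.

\proofof{Proposition \ref{quartic}} We treat $D=D_F^>$, the other side being
identical. Since $e^{it}{\rm Id}$ acts trivially on quartics, every
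$GL(q,\CC)$-orbit has dimension at most $2q^2-1$.

Let $(\fr g,\fr q)$ be a presentation of $D$ defined over $K$. Let $\Sigma$ be
the set of all $F'\ne0$ with the following property: $\fr g$ can be realised
by polynomial fields of degree at most two that are tangent to $M_{F'}$ and
span the tangent space at every point of $D_{F'}^>$, in such a way that
$\fr q=\fr q_e$ for some $e\in D_{F'}^>$. By the Tarski-Seidenberg theorem,
$\Sigma$ is semialgebraic over $K$. Complete fields on $D$ extend across $M_F$
and are tangent to it, so $F\in\Sigma$ by Theorem~\ref{equiv}(iii). For
$F'\in\Sigma$ the fields in question are complete, so the simply-connected
domains $D_{F'}^>$ and $D$ share a presentation and are equivalent. By
Theorem~\ref{equiv}(ii), $\dim\Sigma\le2q^2-1$. If the $\nu_q$ coefficients of
$F$ are algebraically independent, it follows that
$\nu_q\le\trdeg K+2q^2-1$. This is the first assertion.

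By Theorem~\ref{equiv}(iii), the fields tangent to $M_F$ are the solutions of
a finite linear system defined over $\QQ(F)$. Hence $\mu(D)$ is at most the
cost of any quartic in the orbit of $F$. An orbit of dimension $2q^2-1$
contains a point with $2q^2-1$ rational coordinates, and then $\mu(D)\le m_q$.
If the orbit is smaller, then $\partial_AF=0$ for a non-scalar matrix $A$.
This case is handled by a lemma that will be used again later.

\begin{lemma}\label{step}\sl
Let $V$ be a complex vector space, $A\in{\rm End}\,V$, and let
$L\subset\cK(V^*)$ be a subspace on which $\partial_A$ is a scalar $\lambda$.
For $C\subset V^*$ let $d(C)$ be the codimension of $L\cap\cK(C)$ in $\cK(C)$.
If $\partial_A$ does not act on $C$ as a scalar, then there is $C'\subset C$
of codimension one or two with
$$
d(C')\le d(C)-(\dim C')^3/2 .
$$
\end{lemma}

\proofof{Lemma \ref{step}} Choose $\xi\in C$ with $\partial_A\xi\notin\CC\xi$,
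and $u\in V$ with $\xi(u)=0$ and $\xi(Au)=1$. Put
$C':=\{\eta\in C:\eta(u)=\eta(Au)=0\}$, so that $\xi\notin C'$. Consider the
polynomials
$$
P=P_0+\xi P_1,\qquad P_0\in\cK(C')\otimes\CC,\quad
P_1\in C'\otimes S^2\overline{C'} .
$$
The holomorphic derivative of $(\partial_A-\lambda)P$ in the direction $u$
equals $P_1$. So $P\in L\otimes\CC$ forces $P_1=0$. Therefore
$d(C)\ge d(C')+\dim(C'\otimes S^2\overline{C'})$.\qed

Apply the lemma with $V=\CC^q$, $C=V^*$ and $L=\ker\partial_A$. It gives
$\dim L\le\nu_q-(q-2)^3/2$. As $A$ costs at most $2q^2$, the cost of $F$ is at
most $2q^2+\nu_q-(q-2)^3/2$. For large $q$ this is less than $m_q$, which
completes the proof of Proposition~\ref{quartic}.\qed

\begin{remark}\label{span}\rm
Almost every $(4n+4)$-tuple of elements of a transitive algebra spans the
tangent space at {\it every} point of $D$. Indeed, the pairs (tuple, point)
for which this fails form a finite union of submanifolds of codimension at
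least $2n+3>\dim_\RR D$, and Sard's theorem applies. Such a tuple generates a
transitive algebra. It follows that an affinely homogeneous domain has
$\mu\le8(n+1)^2(n+2)$. Also $\mu=O(n^3)$ if there is a transitive algebra of
dimension $2n+2$. Thus, for large $n$, the general quartic domain with
$q=\lfloor n/2\rfloor$ is equivalent neither to a tube over an affinely
homogeneous base nor to a nil-ball as defined in \cite{EEI}. The sides of
(\ref{ei}) are both.
\end{remark}

\section{The Boundary of a Homogeneous Domain}\label{bdry}

Let $D$ be as in Theorem~\ref{bounds}, and fix a transitive algebra $\fr g$.
By Efimov's version of the Wong-Rosay theorem \cite{E}, a domain, bounded or
not, with an automorphism orbit accumulating at a strictly pseudoconvex
boundary point is equivalent to the ball. In that case $\mu(D)=0$. So we may
assume that $D$ is not pseudoconvex at the given point. Then the fields in
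$\fr g$ extend holomorphically to a connected neighbourhood $U$ of the point.
Being complete on $D$, they are tangent to $M:=\partial D\cap U$. Let
$H\subset TM$ be the complex tangent bundle.

\begin{proposition}\label{homog}\sl
Arbitrarily near the given point there is $o\in M$ such that $M$ is
real-analytic near $o$, the values of $\fr g$ span $T_oM$, and some
$Y\in\fr g$ vanishing at $o$ acts non-trivially on $T_oM/H_o$.
\end{proposition}

An affine counterpart of the last assertion, for hypersurfaces assumed to be
homogeneous, appears in \cite{EMS}.

\proofof{Proposition \ref{homog}} The determinant of suitable $2n+2$ fields of
$\fr g$ is a non-zero real-analytic function on $U$ that vanishes on $M$. Some
derivative of it, possibly of order zero, vanishes on $M$ while its gradient
does not vanish identically on $M$. Hence $M$ is real-analytic on an open
subset, to which we pass. Note also that $\fr g$ spans the tangent space on a
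dense subset of $U$, so it has no non-constant local first integral in $U$.

Let $T$ be a real-analytic vector field on an open part of $M$, transversal to
$H$. Extend its integral curves $\gamma_y(t)$, $\gamma_y(0)=y$, to complex
$t$. Then $(y,s)\mapsto\gamma_y(is)$ is a local diffeomorphism from
$M\times\RR$ to $U$. If $T$ were $\fr g$-invariant, $s$ would be a first
integral. Therefore:

\smallskip
(a) {\sl No open part of $M$ carries an invariant analytic vector field
transversal to $H$.}
\smallskip

\noindent Suppose next that only the line field $\RR T$ is invariant, and that
$f$ is a non-constant analytic first integral of $\fr g$ on the same part of
$M$. If $Tf\not\equiv0$, then $T/Tf$ contradicts (a). If $Tf\equiv0$, then
$\gamma_y(is)\mapsto f(y)$ is constant on the complexified integral curves.
The flows of $\fr g$ permute these curves and preserve $f$, so this function
is a first integral in $U$. Therefore:

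\smallskip
(b) {\sl No open part of $M$ carries both a non-constant analytic first
integral and an invariant analytic line field transversal to $H$.}
\smallskip

Assume now that $\fr g$ spans $T_yM$ at no point $y$. Choose $y\in M$ at which
the rank of $\fr g$ is maximal and at which $\fr g_\CC$ spans
$T_y\CC^{n+1}$. The second condition holds on a dense open subset of $M$.
Frobenius' theorem gives a non-constant first integral on $M$ near $y$. We
will contradict (b) by constructing a line field.

By Levi non-degeneracy, $y'\mapsto H_{y'}$ embeds $M$ as a totally real
submanifold of maximal dimension in the projectivised cotangent bundle
$\mathbb PT^*U$, see \cite{We}. The image is thus a uniqueness set for
holomorphic functions. The lifts of the fields of $\fr g$ are tangent to it,
and any $2n+1$ of them are dependent along it. So they are dependent over
$\CC$ everywhere. Consequently the linear isotropy algebra $\fr l$ of
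$\fr g_\CC$ at $y$ has no open orbit in $\mathbb PT_y^*U$.

Let $\Gamma$ be the commutator subgroup of the smallest algebraic group whose
Lie algebra contains $\fr l$. It is connected, has no non-trivial characters,
and has Lie algebra $[\fr l,\fr l]$, see \cite[\S7]{Bo}. As $\Gamma$ has no
open orbit in $\mathbb PT_y^*U$, Rosenlicht's theorem \cite{R} provides a
non-constant invariant rational function there. Its numerator is a
$\Gamma$-invariant homogeneous polynomial of some degree $d>0$. On the space
of such polynomials $\fr l$ acts by commuting operators, so it has a common
eigenvector $P$.

Since $\fr g_\CC$ is transitive at $y$, the line $\CC P$ extends near $y$ to
an invariant holomorphic line subbundle of $S^dTU$. Let $P(y',\xi)$,
$\xi\in T^*_{y'}U$, be a non-vanishing section. Take $y'\in M$, and let $\xi$
have kernel $H_{y'}$. By the uniqueness property, $P(y',\xi)\ne0$ for generic
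$y'$. Euler's identity then shows that the vector
$\partial P/\partial\xi\in T_{y'}U$ does not lie in $H_{y'}$. The complex line
that it spans is independent of all choices, and meets $T_{y'}M$ in a real
line transversal to $H_{y'}$. This line field contradicts (b).

So $\fr g$ spans $T_oM$ at some point $o$. If the isotropy algebra acted
trivially on $T_oM/H_o$, there would be an invariant contact form near $o$.
Its Reeb field would contradict (a).\qed

We now describe $\fr g$ algebraically. Let
$$
\fr s:=\fr{su}(p+1,q+1)=
\fr s_{-2}\oplus\fr s_{-1}\oplus\fr s_0\oplus\fr s_1\oplus\fr s_2
$$
be the usual grading, with a standard rational basis. Put
$\fr s_-:=\fr s_{-2}\oplus\fr s_{-1}$, $\fr s_+:=\fr s_1\oplus\fr s_2$ and
$\fr p:=\fr s_0\oplus\fr s_+$. Here $V:=\fr s_{-1}$ is $\CC^n$ with a
Hermitian form of signature $(p,q)$, and $\fr s_0$ is the algebra of all
$A\in{\rm End}\,V$ with
$\partial_A\langle v,v\rangle=\lambda(A)\langle v,v\rangle$ for some
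$\lambda(A)\in\RR$. The Chern-Moser connection (see \cite{CM} and
\cite[\S\S1.5, 4.2.4]{CS}), evaluated at a frame over $o$, embeds $\fr g$ as a
linear subspace of $\fr s$ and gives a curvature
$\kappa:\bigwedge^2(\fr s/\fr p)\to\fr p$. They have the following properties.

\begin{itemize}
\item $\fr g+\fr p=\fr s$, and $\fr h:=\fr g\cap\fr p$ is the isotropy algebra
at $o$. The isomorphism $T_oM\cong\fr s/\fr p$ identifies the complex space
$H_o$ with $V$.
\item The bracket of $\fr g$ is $[X,X']-\kappa(X,X')$, and $\fr h$ annihilates
$\kappa$.
\item The component $S:\bigwedge^2_\RR V\to\fr s_0$ of $\kappa$ is the
Chern-Moser tensor. It takes values in $\fr u(V)$ and has the symmetries of a
K\"ahler curvature tensor. The remainder $\kappa':=\kappa-S$ has higher degree
with respect to the grading.
\item A change of frame conjugates these data by the parabolic group of
$\fr p$.
\end{itemize}

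We write $S_{u,v}$ for the values of $S$. As usual, we identify a tensor with
K\"ahler symmetries with the polynomial
$S(v):=\langle S_{v,iv}iv,v\rangle\in\cK(V^*)$. Then
\begin{equation}\label{grad}
dS_v(u)=4\re\langle S_{v,iv}iv,u\rangle ,
\end{equation}
and the stabiliser of $S$ in $\fr s_0$ is
$$
\fr k:=\{A\in\fr s_0:\partial_AS=\lambda(A)S\}.
$$
Taking the part of lowest degree in $\fr h\cdot\kappa=0$, we get
$\fr h\subset\fr k\oplus\fr s_+$.

Let $E\in\fr p$ be the hyperbolic part in the real Jordan decomposition of the
element $Y$ of Proposition~\ref{homog}. After changing the frame and scaling
$Y$, we have $E\in\fr s_0$ and $\lambda(E)=1$. In every tensor representation
$E$ acts as a polynomial in $Y$ without constant term. Hence $E$ preserves
$\fr g$ and annihilates $\kappa$. So $E\in\fr k$, and $\ad E$ is a
diagonalisable derivation of $\fr g$ that preserves $\fr h$ and the kernel
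$\fr q_o\subset\fr g_\CC$ of evaluation at $o$. We fix an $E$-invariant
complement to $\fr h$ in $\fr g$. It consists of the elements
$$
\hat u:=u+\Lambda u,\qquad u\in\fr s_-,
$$
for an $E$-equivariant linear mapping $\Lambda:\fr s_-\to\fr p$.

Let $V_\alpha$, $\alpha\in\RR$, be the eigenspaces of $E$ in $V$. The spaces
$V_\alpha$ and $V_\beta$ are orthogonal unless $\alpha+\beta=1$. In particular
$\bigoplus_{\alpha<1/2}V_\alpha$ is isotropic, and
\begin{equation}\label{weights}
\dim V_{1/2}\ge p-q,\qquad a:=\dim V_{1/4}=\dim V_{3/4}\le q .
\end{equation}

\begin{lemma}\label{gen}\sl
There are $Y_1,\dots,Y_{4n+4}\in\fr h$ with the following property. If
$\Lambda$, $\kappa$ and some subspace $\fr h'\subset\fr h$ containing all
$Y_j$ are defined over $K$, then $\mu(D)\le\trdeg K$.
\end{lemma}

\proofof{Lemma \ref{gen}} Let the $Y_j$ be the $\fr h$-components of a tuple
as in Remark~\ref{span}. The subalgebra $\fr g'\subset\fr g$ generated by
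$\fr h'$ and all $\hat u$ is transitive on $D$. This subalgebra, its bracket
and $\fr q_o\cap\fr g'_\CC$ are defined over $K$. Let $T:=\hat u$ for a
rational $u\ne0$ in $\fr s_{-2}$. Since $[E,T]=T$, the inner derivation
$\ad T$ of $\fr g$ is nilpotent. The field $iT$ is transversal to $M$ at $o$,
so in a small rational time $\epsilon$ of suitable sign its flow takes $o$ to
a point $e\in D$. The kernel of evaluation at $e$ in $\fr g'_\CC$ is
$\exp(-i\epsilon\ad T)(\fr q_o\cap\fr g'_\CC)$, which is defined over $K$.\qed

The quartic domains can be recognised from the number $a$.

\begin{proposition}\label{recog}\sl
If $a=q\ge1$ and $S\ne0$, then $D$ is biholomorphic to a quartic domain of
signature $(p,q)$.
\end{proposition}

\proofof{Proposition \ref{recog}} The eigenvalues of $E$ on
$\fr g_\CC/\fr q_o=T_o\CC^{n+1}$ are $\frac14,\frac12,\frac34,1$, with
multiplicities $q,p-q,q,1$. Choose an $E$-invariant complement $\fr m$ to
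$\fr q_o$, and use $\fr m\ni X\mapsto\exp(X)o$ as a holomorphic chart. The
automorphisms $\exp(t\ad E)$ of the pair $(\fr g_\CC,\fr q_o)$ induce local
biholomorphisms fixing $o$. These preserve $\fr g$, and hence its local orbit
$M$. In our chart they are linear, and in eigencoordinates they are the
dilations (\ref{dil}).

After scaling $w$, therefore, $M$ has an equation $\re w=\Phi(z,\zeta,x)$,
where $\Phi$ is a real polynomial of weight 4 and $z,x,\zeta$ have weights
$1,2,3$. We absorb the pluriharmonic terms of $\Phi$ into $w$. What remains is
$2\re f\cdot\bar z$, with $f$ holomorphic of weight 3, plus a Hermitian form
in $x$ and the products $z_jz_l$. By Levi non-degeneracy we may take $f$ as
the new $\zeta$. The signature forces the Hermitian form to be definite in
$x$, and after changing the signs of $w$ and $\zeta$ it is positive.
Completing the square in $x$ gives the equation of some $M_F$, with $F\ne0$
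because $S\ne0$. All these substitutions commute with the dilations.

We have obtained a local biholomorphism $\psi:(M_F,0)\to(M,o)$. Near $0$ it
takes one side $D'$ of $M_F$ to $D$. By Theorem~\ref{equiv}(iii),
$\psi^*\fr g$ consists of complete polynomial fields on $D'$. It spans the
tangent spaces of $D'$ near $0$ and is invariant under (\ref{dil}), so it is a
transitive algebra on $D'$. As $D'$ is simply-connected, $\psi$ extends to a
$\fr g$-equivariant holomorphic covering $\pi:D'\to D$.

The field $\psi^*Y$ vanishes at $0$, and up to a common sign the real parts of
the eigenvalues of its linear part are the eigenvalues of $E$. So in one
direction of time its flow attracts a neighbourhood of $0$ to $0$. Since
$[E,Y]=0$, the flow commutes with the dilations and hence attracts every
point. Two points with the same image under $\pi$ can thus be moved together
into the region where $\pi=\psi$ is injective. So $\pi$ is biholomorphic.\qed

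\section{The Upper Bounds}\label{upper}

We keep the notation of Section~\ref{bdry}. By Lemma~\ref{gen}, we have to
bound the cost of $\Lambda$, $\kappa'$, $S$ and $\fr h'$.

\proofof{Theorem \ref{bounds}(i)} The element $E$ costs $O(n^2)$. The only
components of $\Lambda$ and $\kappa'$ with more than $O(n^2)$ entries are
$$
\fr s_{-1}\to\fr s_0,\qquad
\fr s_{-2}\otimes\fr s_{-1}\to\fr s_0,\qquad
\textstyle\bigwedge^2\fr s_{-1}\to\fr s_1 .
$$
In an eigenbasis of $V$, each of their entries is indexed by three
eigenvectors, with eigenvalues $\alpha,\beta,\gamma$ say. By $E$-invariance
the entry vanishes unless one of the numbers $\pm\alpha\pm\beta\pm\gamma$ is
an integer. This is impossible if all three eigenvalues equal $\frac12$, and
also if all three lie in $\{\frac14,\frac34\}$. In view of (\ref{weights}),
\begin{equation}\label{cheap}
(E,\Lambda,\kappa')\quad\mbox{costs}\quad
O\bigl(n^2(1+\min\{q,\,n-2a\})\bigr).
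\end{equation}
The isotropy is controlled by the following lemma.

\begin{lemma}\label{sub}\sl
Any $4n+4$ elements of a subalgebra $\fr b\subset\fr s$ lie in a subspace of
$\fr b$ that costs $O((q+1)n^2)$.
\end{lemma}

\proofof{Lemma \ref{sub}} Write $\fr b=\fr l\oplus\fr r$ with $\fr l$
semisimple and $\fr r$ solvable. A semisimple Lie algebra is generated by two
elements \cite{K}, so $\fr l$ costs $O(n^2)$. Let $W\subset\CC^{n+2}$ be a
maximal $\fr r$-invariant isotropic subspace, so that $\dim W\le q+1$. No
common eigenvector of $\fr r$ in $W^\perp/W$ is null. By Lie's theorem and
induction, $\fr r$ is diagonal in an orthogonal basis of $W^\perp/W$. The
elements of $\fr s$ that preserve $W$ and are diagonal in this basis form a
space of dimension $O((q+1)n)$ and of cost $O(n^2)$. Over its field of
definition, the $\fr r$-component of each given element costs $O((q+1)n)$. The
span of $\fr l$ and these components is the required subspace.\qed

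Thus $\fr h'$ in Lemma~\ref{gen} may be chosen of cost $O((q+1)n^2)$. We claim
that the whole of $\fr k=\RR E\oplus\fr k_0$, where
$\fr k_0:=\fr k\cap\fr u(V)$, obeys the same bound. Let $l\le2n$ be the real
dimension of $\fr k_0v$ for generic $v\in V$. By Lemma~\ref{sub} there are
$A_1,\dots,A_l\in\fr k_0$, of total cost $O((q+1)n^2)$, that are independent
at a generic $v$. Then
$$
\fr k_0=\{A\in\fr u(V):Av\wedge A_1v\wedge\dots\wedge A_lv\equiv0\},
$$
with the exterior product taken over $\RR$, because any $A$ on the right-hand
side satisfies $\partial_AS=0$. This proves the claim. We fix a field $K_0$ of
transcendence degree $O((q+1)n^2)$ over which
$E,\Lambda,\kappa',\fr h',\fr k$ are defined.

For $u,v\in V$ let $m$ be the $\fr s_-$-component of the bracket
$[\hat u,\hat v]$ in $\fr s$. Then
\begin{equation}\label{huv}
h_{u,v}:=[\hat u,\hat v]-\hat m-\kappa(u,v)\in\fr g\cap\fr p=\fr h .
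\end{equation}
The $\fr s_0$-component of $h_{u,v}$ is $B_{u,v}-S_{u,v}$, where $B$ is a
polynomial expression in $\Lambda$ with rational coefficients. So $S$
satisfies the following affine linear conditions over $K_0$:
\begin{equation}\label{linear}
B_{u,v}-S_{u,v}\in\fr k\quad(u,v\in V),\qquad
\partial_AS=\lambda(A)S\quad(A\in\fr k).
\end{equation}
Let $L\subset\cK(V^*)$ consist of the tensors $\delta S$, where
$\delta:K_0(S)\to\RR$ is a derivation that vanishes on $K_0$ and is applied to
the coefficients of $S$. Then $\dim L$ is the transcendence degree of $K_0(S)$
over $K_0$, and Lemma~\ref{gen} gives
\begin{equation}\label{muL}
\mu(D)\le\dim L+O((q+1)n^2).
\end{equation}
Applying $\delta$ to (\ref{linear}), we find for all $P\in L$ that
\begin{equation}\label{L}
P_{u,v}\in\fr k_0\quad(u,v\in V),\qquad
\partial_AP=\lambda(A)P\quad(A\in\fr k).
\end{equation}
In particular $dP'_v(P_{v,iv}v)=0$ for $P,P'\in L$. By (\ref{grad}), this says
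that $P$ and $P'$ Poisson-commute, that is,
$\im\langle\partial P,\partial P'\rangle\equiv0$ for the dual Hermitian form
on $V^*$.

\begin{lemma}\label{poisson}\sl
If a subspace $L\subset\cK(V^*)$ consists of Poisson-commuting polynomials,
then there is an isotropic subspace $C\subset V^*$ such that $L\cap\cK(C)$ has
codimension $O((q+1)n^2)$ in $L$.
\end{lemma}

\proofof{Lemma \ref{poisson}} Choose $v_0\in V$ at which the real subspace
$I:=\{\partial P(v_0):P\in L\}$ of $V^*$ has maximal dimension. The form
$\im\langle\,,\rangle$ vanishes on $I$, so $C:=I\cap iI$ is isotropic. Let
$\{\xi_j\}$ be a complex basis of $C$, and $\{\eta_j\}$ a real basis of a
complement to $C$ in $I$. Together these forms are independent over $\CC$.

By the constant rank theorem, near $v_0$ all elements of $L$ are analytic
functions of some elements of $L$ whose differentials at $v_0$ are
$\re\xi_j$, $\im\xi_j$, $\re\eta_j$. So for $P\in L$ the lowest homogeneous
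term of $P(v_0+v)$ is a combination of the products
$\xi^\alpha\bar\xi^\beta(\re\eta)^\gamma$. This term has degree at most two in
$v$ and at most two in $\bar v$. Hence a product can occur only if
$$
|\alpha|+|\gamma|\le2\qquad\mbox{and}\qquad|\beta|+|\gamma|\le2 .
$$
Since $\dim C\le q$ and $|\gamma|\le2$, there are $O((q+1)n^2)$ such products
of degree at most three. Therefore the $P\in L$ that vanish to order four at
$v_0$ form a subspace of codimension $O((q+1)n^2)$. For these $P$ the lowest
term is $P(v)$ itself, and in degree four the inequalities force $\gamma=0$.
Thus $P\in\cK(C)$.\qed

By the lemma, $\dim L\le\nu_q+O((q+1)n^2)$. Together with (\ref{muL}), this
proves part (i).\qed

The error in (i) is comparable with the gap $\nu_q-\nu_{q-1}=q^3$. To get
below the gap, we first show that most eigenvalues of $E$ are $\frac14$ or
$\frac34$ when $p-q$ is small, and then count again.

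\proofof{Theorem \ref{bounds}(ii)} Put $r:=p-q$, and note that $n\le3q$. We
may assume that $\mu(D)\ge m_q-q^3$. By (\ref{muL}) and Lemma~\ref{poisson},
$\dim(L\cap\cK(C))\ge\nu_q-O(q^3)$. In the notation of Lemma~\ref{step}, this
gives
\begin{equation}\label{big}
c:=\dim C=q-O(1),\qquad d(C)=O(q^3).
\end{equation}
As long as some $A\in\fr k$ fails to act on $C$ as a scalar, we use (\ref{L})
and Lemma~\ref{step} to replace $C$ by $C'$. While the dimension stays above
$q/2$, each step lowers $d(C)$ by at least $q^3/16$. For large $q$ the process
therefore stops after $O(1)$ steps. So we may assume that (\ref{big}) holds
and that {\it every element of $\fr k$ acts on $C$ as a scalar}.

The space $L\cap\cK(C)$ is non-zero, so $S\ne0$. Since $\partial_E=1$ on $L$,
the real scalar by which $E$ acts on $C$ is $\frac14$. Hence $c\le a\le q$ and
$n-2a=r+O(1)$. We will show that
\begin{equation}\label{goal}
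\mu(D)\le\nu_a+O\bigl(q^2(r+\sqrt q)\bigr).
\end{equation}
This suffices. If $a=q$, then Proposition~\ref{recog} applies, and if $a<q$,
then $\nu_a\le\nu_q-q^3=m_q-q^3+O(q^2)$.

We begin with the cost of $S$. By (\ref{linear}), $B_{u,v}-S_{u,v}$ acts on
$C$ as a scalar $\sigma(u,v)$. Both $C$ and the bilinear form $\sigma$ cost
$O(q^2)$. By (\ref{cheap}), the data $E,\Lambda,\kappa',C,\sigma$ are defined
over a field $K_1$ of transcendence degree $O(q^2(r+1))$. The tensor $S$ lies
in the affine space over $K_1$ given by
$$
\partial_ES=S,\qquad
\xi\circ S_{u,v}=\xi\circ B_{u,v}-\sigma(u,v)\xi\quad(\xi\in C).
$$
The difference $P$ of two points of this space satisfies $\partial_EP=P$ and
$\xi\circ P_{u,v}=0$ for $\xi\in C$. By (\ref{grad}), $P$ is constant along
the vectors that correspond to $C$ under the Hermitian form. In other words,
$P\in\cK(C^\perp)$.

The space $C^\perp\subset V^*$ is $E$-invariant and contains the eigenspaces
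of $V^*$ for $\frac14$ and $\frac12$. Call its other eigenspaces exceptional.
By (\ref{weights}), their total dimension is at most $(n-c)-a-r=O(1)$. The
eigenspace for $\frac12$ has dimension at most $n-2a=r+O(1)$. Expand $P$ in an
eigenbasis of $C^\perp$, so that the weights of the four factors of each
monomial add up to~1. If they are not all equal to $\frac14$, then at least
two of them differ from $\frac14$, and at least one of those is exceptional.
There are $O(q^2(r+1))$ such monomials. Consequently
\begin{equation}\label{K1}
\trdeg K_1(S)\le\nu_a+O(q^2(r+1)).
\end{equation}

It remains to find a cheaper $\fr h'$. Let $\fr h_1\subset\fr h$ be the span
of the elements (\ref{huv}). Both $\fr h_1$ and $\fr k\oplus\fr s_+$ are
defined over $K_1(S)$, and we compare their dimensions. The elements of
$\fr u(V)$ that annihilate $C$ form a space of dimension $(n-c)^2$. As $\fr k$
acts on $C$ by scalars,
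\begin{equation}\label{above}
\dim(\fr k\oplus\fr s_+)\le(n-c)^2+O(q)=c^2+O(q(r+1)).
\end{equation}

For a lower bound on $\dim\fr h_1$, extend $R:=B-S$ complex-bilinearly to
$V\otimes_\RR\CC=V\oplus\overline V$, with values in ${\rm End}\,V$. Define a
bilinear form on $V\otimes\overline V$ by
$$
R^\flat(u\otimes\bar v,\,u'\otimes\bar v'):=\langle R_{u,\bar v}u',v'\rangle .
$$
Its rank $\varrho$ is at most $\dim\fr h_1$. Its left and right kernels $N_1$,
$N_2$ are defined over $K_0(S)$. Take $\theta_j\in N_j$ defined over this
field, and apply a derivation $\delta$ over $K_0$ to
$R^\flat(\theta_1,\theta_2)=0$. The terms containing $\delta\theta_j$ vanish,
and $\delta B=0$. Hence
$$
P^\flat(N_1,N_2)=0\qquad\mbox{for all }P\in L .
$$
Up to a constant factor, $P^\flat$ is the polarisation of the polynomial $P$.
Let $W:=C^*$, which is a quotient of $V$, and let $N_j'$ be the image of $N_j$
in $W\otimes\overline W$. Then $L\cap\cK(C)$ annihilates the span of the
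products $N_1'N_2'$ in $S^2W\otimes S^2\overline W$, the dual space of
$\cK(C)\otimes\CC$. So this span has dimension at most $d(C)$.

Fix a monomial order. The elements of each $N_j'$ have at least $c^2-\varrho$
distinct leading monomials. A monomial of bidegree $(2,2)$ is an ordered
product of two monomials of bidegree $(1,1)$ in at most four ways. Thus, if
$\varrho\le c^2$, we get $(c^2-\varrho)^2\le4d(C)=O(q^3)$. In any case
$$
\dim\fr h_1\ge c^2-O(q^{3/2}).
$$
By (\ref{above}), $\fr h_1$ has codimension $O(q(r+\sqrt q))$ in
$\fr k\oplus\fr s_+$, a space that contains all $Y_j$. The span $\fr h'$ of
$\fr h_1$ and $Y_1,\dots,Y_{4n+4}$ therefore costs $O(q^2(r+\sqrt q))$ over
$K_1(S)$. Now (\ref{K1}) and Lemma~\ref{gen} give (\ref{goal}). This completes
the proofs of Theorems~\ref{bounds} and~\ref{main}.\qed

\section{Domains with Sextic Boundary}\label{sext}

One might expect $m_q$ to be the maximum of $\mu$ in every signature $(p,q)$.
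This is false for each $q\ge2$.

\begin{theorem}\label{sextic}\sl
If $q\ge2$ and $p-q\ge q^2(q+1)/2$, then there is a homogeneous domain
$D\subset\CC^{n+1}$ whose boundary is everywhere non-degenerate of signature
$(p,q)$ and for which
$$
\mu(D)\ge\binom{q+2}{3}^2-2q^2+1>m_q .
$$
\end{theorem}

\proofof{Theorem \ref{sextic}} Call a non-zero real polynomial $G(z)$ of
bidegree $(3,3)$ admissible if there are holomorphic homogeneous quadratic
mappings $c_1,\dots,c_q:\CC^q\to\CC^{p-q}$ with
$$
3\,c_j\cdot\overline{c_l}=\partial^2G/\partial\bar z_j\partial z_l .
$$
Every non-zero sum $\sum_s|\ell_s|^6$, where $\ell_s=\sum_j\ell_{sj}z_j$, is
admissible. Indeed, take $c_j=(\sqrt3\,\overline{\ell_{sj}}\,\ell_s^2)_s$, and
note that the values of these mappings span a space of dimension at most
$q^2(q+1)/2$. The polynomials $|\ell|^6$ span all real polynomials of bidegree
$(3,3)$. So there is an admissible $G$ that is positive for $z\ne0$ and whose
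$\binom{q+2}{3}^2$ real coefficients are algebraically independent.

For any admissible $G$ put $Q:=\sum\bar z_jc_j(z)$ and
$$
\Phi:=|x|^2+2\re Q\cdot\bar x+G,\qquad
D:=\{\re w>2\re\zeta\cdot\bar z+\Phi\}.
$$
Euler's identity gives $Q\cdot\overline{c_l}=\partial G/\partial z_l$ and
$|Q|^2=3G$. Hence, for $a\in\CC^q$ and $b\in\CC^{p-q}$, the field
$X:=a\cdot\partial_z+(b-\sum\bar a_lc_l)\cdot\partial_x$ satisfies
$$
\re X\Phi=\re\bigl(x\cdot\overline{(a\cdot\partial_z)Q}+(x+Q)\cdot\bar b\bigr)
=\re(f_0+f\cdot\bar z),
$$
with $f_0,f$ holomorphic polynomials in $z,x$. It follows that the fields
$$
X+(b'-f)\cdot\partial_\zeta
+(2\zeta\cdot\bar a+2z\cdot\bar b'+2f_0+is)\,\partial_w,
\qquad b'\in\CC^q,\ s\in\RR,
$$
preserve the defining function of $D$. Give $z,x,\zeta,w$ the weights
$1,3,5,6$. The polynomial fields with no terms of positive weight form a
finite-dimensional algebra of complete fields. It contains the fields just
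found and the weighted dilation, so $D$ and $\partial D$ are homogeneous.

The equation of $\partial D$ is in normal form, with Chern-Moser tensor
$S=2\re Q\cdot\bar x$ at $0$, and
$\langle\partial S,\partial S\rangle=|Q|^2=3G$. As in the proof of
Theorem~\ref{equiv}(ii), the $GL(q,\CC)$-orbit of $G$ is therefore a
biholomorphic invariant of $D$.

Now take $G$ positive with algebraically independent coefficients. Consider a
field of positive weight tangent to $\partial D$. It vanishes at $0$, and its
linear part $A$ on the complex tangent space is skew-Hermitian and annihilates
$S$, hence also $G$. So $\partial_A$ preserves the span of the $z_j$, and
having positive weight it annihilates them. The only remaining block of $A$,
from $\zeta$ to $x$, is determined by the vanishing block from $x$ to $z$.
Thus $A=0$, and the field is zero by the Beloshapka-Loboda theorem.
Consequently complete fields on $D$ have no terms of positive weight.

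We can now repeat the first part of the proof of Proposition~\ref{quartic},
using fields with no terms of positive weight, and letting $\Sigma$ consist of
those admissible $G'$ that have the stated property for some choice of the
$c_j$. Again $\Sigma$ is semialgebraic over $K$, contains $G$ and lies in one
orbit. This gives the required inequality.\qed

\end{document}
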